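\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mad}{mad}

\title{Recoloring Sparse Graphs by Deleting One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet and Perarnau proved that if a graph on $n$ vertices has maximum average
degree at most $d-\eps$ and $k\geq d+1$, then any two of its $k$-colorings are joined
by a polynomial number of vertex recolorings. We obtain this in a few lines from the
classical proof that the two colorings are joined at all: it is enough to choose the
deleted vertex at random.

A second proof, hardly longer, chooses the vertex by means of weights and shows that
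$2dn/\eps$ recolorings suffice. This confirms a conjecture of Cambie, Cames van
Batenburg and Cranston, as well as Cereceda's conjecture for planar graphs.
\end{abstract}

\section{Introduction}

In a reconfiguration problem one has to pass from one solution of a combinatorial
problem to another by small changes, without ever leaving the set of solutions. We
study how many changes are needed when the solutions are the colorings of a sparse
graph.

Throughout, $G=(V,E)$ is a graph on $n$ vertices and all colorings are proper. The
\emph{$k$-recoloring graph} $\C_k(G)$ has the $k$-colorings of $G$ as its vertices, two
of them being adjacent when they differ at a single vertex. A \emph{transformation}
from $\alpha$ to $\beta$ is a sequence of steps that turns $\alpha$ into $\beta$, where
each step gives a color to one vertex and leaves the coloring proper. A step is allowed
to give a vertex its current color. The number of steps is an upper bound on the
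distance from $\alpha$ to $\beta$ in $\C_k(G)$. The \emph{maximum average degree}
$\mad(G)$ is the largest average degree of a non-empty subgraph of $G$. It does not
increase when a vertex is deleted.

Dyer et al.~\cite{DFFV} and Cereceda et al.~\cite{CHJ} showed that $\C_k(G)$ is
connected when $G$ is $(d-1)$-degenerate and $k\geq d+1$. The classical argument deletes
a vertex of degree less than $d$, recolors the rest by induction, and moves the deleted
vertex whenever it is in the way. It gives an exponential bound on the diameter.
Cereceda~\cite{Cereceda} conjectured that the truth is $O(n^2)$, and Bousquet and
Heinrich~\cite{BH} proved $O(n^d)$.

Before that, Bousquet and Perarnau~\cite{BP} had obtained a bound $O(n^{c(d,\eps)})$
under the stronger hypothesis $\mad(G)\leq d-\eps$. They split $G$ into $O(\log n)$
layers and eliminate colors by a recursive procedure. The simplest earlier proof that we
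know is due to Feghali~\cite{Feghali19}. He counts the vertices of degree less than $d$,
extracts from them an independent set of linear size, applies the classical argument to
this whole set, and solves the resulting recurrence. With longer arguments, again based
on layers, the bound was lowered to $O(n(\log n)^{d-1})$ by Feghali~\cite{Feghali21} and
to $O(n(\log n)^{\lfloor (d-1)/(k-d)\rfloor})$ by Zheng and Lu~\cite{ZL}, who ask
whether a linear bound can be reached for $k<2d$. Cambie, Cames van Batenburg and
Cranston~\cite{CCC} conjectured that the diameter is linear whenever
$k\geq \mad(G)+2$. Cranston, Wang and Yu~\cite{CWY} recently proved this for
$\mad(G)\in(2,3)\cup(3,3.75)$.

\paragraph{Our results.}
We give two proofs of the theorem of Bousquet and Perarnau. Each is a single induction
that deletes one vertex at a time, and neither relies on the other or on any earlier
result.

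In Section~\ref{sec:poly}, we run the classical argument unchanged and pick the deleted
vertex at random. The count of vertices of small degree is the one used
in~\cite{BP,Feghali19}, but independent sets, layers and the master theorem are no
longer needed.

In Section~\ref{sec:linear}, a deterministic choice of the vertex gives the bound
$2dn/\eps$, so the exponent $c(d,\eps)$ can be taken to be $1$. Consequences for planar
graphs are drawn in Section~\ref{sec:planar}.

\section{Polynomial diameter with \texorpdfstring{$d+1$}{d+1} colors}\label{sec:poly}

The following is Theorem~2 of~\cite{BP}, with an explicit exponent. The idea is that
the classical argument is costly only for the deleted vertex, and that no given vertex
is likely to be the deleted one.

\begin{theorem}\label{thm:poly}
Let $d$ and $k\geq d+1$ be integers and let $\eps>0$. If $G$ has $n\geq 1$ vertices and
$\mad(G)\leq d-\eps$, then $\diam(\C_k(G))\leq n^{1+d^2/\eps}$.
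\end{theorem}

\begin{proof}
Put $c=d^2/\eps$. We show by induction on $n$ that, for any $k$-colorings $\alpha$ and
$\beta$, there is a random transformation from $\alpha$ to $\beta$ that recolors each
vertex at most $n^c$ times in expectation. Some outcome then has at most $n^{1+c}$
steps. The case $n=1$ is clear, so let $n\geq 2$ and $f=(n-1)^c\geq 1$.

The degrees add up to at most $(d-\eps)n$, so at least $\eps n/d$ vertices have degree
less than $d$. Pick one of them, $v$, uniformly at random, and follow the transformation
of $G-v$ given by induction. Whenever a neighbor of $v$ is about to receive the color of
$v$, first give $v$ a color that appears neither on $v$ nor on its neighbors; at most
$d<k$ colors are excluded. At the end, give $v$ the color $\beta(v)$.

Given the choice of $v$, the expected number of recolorings is at most $f$ for every
other vertex, and at most $(d-1)f+1\leq df$ for $v$. Any fixed vertex is picked with
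probability at most $d/(\eps n)$, so its expected number of recolorings is at most
\[
f+\frac{d}{\eps n}\cdot df=\Big(1+\frac cn\Big)\Big(1-\frac1n\Big)^c n^c
\leq e^{c/n}e^{-c/n}\,n^c=n^c\;. \qedhere
\]
\end{proof}

\section{Linear diameter with \texorpdfstring{$d+1$}{d+1} colors}\label{sec:linear}

We now choose the deleted vertex more carefully, using two known devices. The first is
to look ahead when moving this vertex. It appears in the proof of Theorem~1
of~\cite{BP}, was stated as a lemma by Bartier et al.~\cite{BBFHMP}, and is used below
in the form given by Cranston~\cite{Cranston}. The second is the local ratio technique
of Bar-Yehuda and Even~\cite{BE} from approximation algorithms: subtract from the vertex
weights a multiple of a convenient weight function, until some vertex costs nothing.
Weight functions defined by degrees are used in this way in~\cite{BBF}. What makes the
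two devices work together is inequality~(a) below, which shows that $d-\deg$ is a
convenient weight function for recoloring.

\begin{theorem}\label{thm:linear}
Let $d$ and $k\geq d+1$ be integers and let $\eps>0$. If $G$ has $n$ vertices and
$\mad(G)\leq d-\eps$, then $\diam(\C_k(G))\leq 2dn/\eps$.
\end{theorem}

\begin{proof}
Call $s(u)=d-\deg(u)$ the \emph{slack} of $u$. By hypothesis, $\sum_u s(u)\geq\eps n$.
Write $r(u)$ for the number of times a transformation recolors $u$. We show by induction
on $n$ that, for any $k$-colorings $\alpha,\beta$ and any weights
$w:V\to\mathbb{R}_{\geq0}$, some transformation from $\alpha$ to $\beta$ satisfies
\[
\text{(a)}\quad \sum_u s(u)r(u)\leq 2dn
\qquad\text{and}\qquad
\text{(b)}\quad \sum_u w(u)r(u)\leq \frac{2d}{\eps}\sum_u w(u)\;.
\]
The theorem is (b) with $w\equiv1$. For $n=0$ there is nothing to prove.

If $n\geq1$, some vertices have positive slack. Among them, choose $v$ minimizing
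$\lambda=w(v)/s(v)$. Then $w'=w-\lambda s$ is non-negative on $V$ and vanishes at $v$.
Take the transformation of $G-v$ given by induction for the weights $w'$, and let $m$ be
the number of its steps that recolor a neighbor of $v$.

Cut these $m$ steps into consecutive blocks of $s(v)$ steps, the last one possibly
shorter. Just before each block, give $v$ a color that is neither present on a neighbor
of $v$ nor assigned by a step of the block; at most $\deg(v)+s(v)=d<k$ colors are
excluded. At the end, give $v$ the color $\beta(v)$. This is a transformation of $G$
with $r(v)\leq\lceil m/s(v)\rceil+1$, and hence $s(v)r(v)\leq m+2d$.

Deleting $v$ raises the slack of each of its neighbors by one, so (a) for $G-v$ reads
\[
m+\sum_{u\neq v}s(u)r(u)\leq 2d(n-1)\;.
\]
Adding $s(v)r(v)\leq m+2d$ gives (a) for $G$. Finally, by $w'(v)=0$, (b) for $G-v$ and
(a) for $G$,
\[
\sum_u w(u)r(u)=\sum_{u\neq v}w'(u)r(u)+\lambda\sum_u s(u)r(u)
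\leq\frac{2d}{\eps}\Big(\sum_u w'(u)+\lambda\eps n\Big)
\leq\frac{2d}{\eps}\sum_u w(u)\;,
\]
where the last step uses $\eps n\leq\sum_u s(u)$. This is (b) for $G$.
\end{proof}

The factor $1/\eps$ cannot be avoided: the path on $n$ vertices has maximum average
degree $2-2/n$, and its $3$-recoloring graph has diameter $\Theta(n^2)$~\cite{BJLPP}.

Both proofs use only that at least $d+1$ colors are allowed at each vertex, so they
apply word for word to list colorings with lists of size at least $d+1$. With
$d=\lceil\mad(G)\rceil+1$ and $\eps=1$, lists of size at least $\lceil\mad(G)\rceil+2$
give diameter at most $2(\lceil\mad(G)\rceil+1)n$. This proves the conjecture
of~\cite{CCC}, as stated in~\cite[Conjecture~A]{CWY}. Note that we bound the total
number of steps, whereas the results of~\cite{CWY} also bound the number of recolorings
of each vertex.

The proof of Theorem~\ref{thm:linear} also constructs the transformation in
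deterministic polynomial time. Indeed, starting from $w\equiv 1$, the weights remain
rationals in $[0,n]$ with a common denominator at most $d^n$.

\section{Planar graphs and related classes}\label{sec:planar}

Planar graphs are $5$-degenerate, so Cereceda's conjecture predicts a quadratic diameter
with $7$ colors. The best earlier bound that we know is $O(n^6)$~\cite{BH}. A linear
bound was known with $10$ colors, and with $7$ colors in the triangle-free
case~\cite{DF20,DF21}. Since Theorem~\ref{thm:linear} is explicit in $\eps$, we may let
$\eps$ depend on $n$, and all three results improve.

\begin{corollary}
Let $G$ be a planar graph on $n\geq3$ vertices. Then $\diam(\C_k(G))$ is at most $n^2$
for $k\geq7$ and at most $14n$ for $k\geq8$. If $G$ is also triangle-free, then
$\diam(\C_k(G))$ is at most $n^2$ for $k\geq5$ and at most $10n$ for $k\geq6$.
\end{corollary}

\begin{proof}
By Euler's formula, a subgraph on $h\geq3$ vertices has at most $3h-6$ edges, and at
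most $2h-4$ if it is triangle-free. Smaller subgraphs have average degree at most $1$.
Hence $\mad(G)\leq6-12/n$, and $\mad(G)\leq4-8/n$ in the triangle-free case. The four
bounds follow from Theorem~\ref{thm:linear} with $(d,\eps)$ equal to $(6,12/n)$,
$(7,1)$, $(4,8/n)$ and $(5,1)$, respectively.
\end{proof}

The argument does not settle Cereceda's conjecture in general, because the average
degree of a $(d-1)$-degenerate graph can be close to $2(d-1)$.

\end{document}
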